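\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\cA}{\mathcal A}
\newcommand{\PP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\re}{Re}

\title{On Quantitative Forms of a Theorem of Baxter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We use the equations linking recurrence coefficients to a scattering function to decide when Baxter's theorem comes with a norm estimate. For the $SU(2)$ and $SU(1,1)$ nonlinear Fourier transforms we prove that $\sum\arctan|F_n|\le\arcsin\|b\|$ on the open unit ball of the Wiener algebra, and that no estimate holds on any larger ball. We answer the four questions of Alexis, Mnatsakanyan and Oganesyan on this subject. For orthogonal polynomials on the unit circle we show that neither direction of Baxter's theorem admits a global norm estimate.
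\end{abstract}

\section{Introduction}

Baxter's theorem has lately drawn new attention through nonlinear Fourier analysis and quantum signal processing, where one needs it with explicit bounds. We first recall its classical form.

Let $dm$ be normalized arc length on the unit circle $\T$, and write $f^*(z)=\overline{f(1/\bar z)}$. The orthonormal polynomials $\varphi_n$ of a probability measure $\mu$ on $\T$ with infinite support satisfy
\begin{equation}\label{szego}
(1-|\alpha_n|^2)^{1/2}\,\varphi_{n+1}=z\varphi_n-\bar\alpha_nz^n\varphi_n^*,\qquad n\ge0,
\end{equation}
where $|\alpha_n|<1$ are the \emph{Verblunsky coefficients} of $\mu$.

A \emph{Beurling weight} is an even sequence $\nu\ge1$ on $\Z$ with $\nu(0)=1$ and $\nu(j+k)\le\nu(j)\nu(k)$. For a sequence we put $\|F\|_\nu=\sum\nu(n)|F_n|$, and for a function on $\T$ we put $\|f\|_\nu=\sum\nu(n)|\hat f(n)|$. When $\nu\equiv1$ we write $\|\cdot\|_1$. Thus $\|f\|_1$ is always the norm of the Wiener algebra $\cA$.

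\begin{theorem}[\cite{Baxter}; see {\cite[Ch.~5]{Simon}}]\label{thm:baxter}
One has $\alpha\in\ell^1$ if and only if $d\mu=w\,dm$ with $w\in\cA$ strictly positive, or equivalently with $\log w\in\cA$.
\end{theorem}

Now let $\sigma=\pm1$ and $F\in\ell^1(\Z)$, with $|F_k|<1$ if $\sigma=1$. The \emph{nonlinear Fourier transform} $(a,b)$ of $F$ is defined by
\begin{equation}\label{nlft}
G=\begin{pmatrix}a&b\\ \sigma b^*&a^*\end{pmatrix}
=\prod_{k=-\infty}^{\infty}\frac1{\sqrt{1-\sigma|F_k|^2}}
\begin{pmatrix}1&F_kz^k\\ \sigma\bar F_kz^{-k}&1\end{pmatrix},
\end{equation}
with $k$ increasing from left to right. The case $\sigma=1$ is the $SU(1,1)$ transform, which contains \eqref{szego}. The case $\sigma=-1$ is the $SU(2)$ transform, which describes quantum signal processing \cite{AMT}. The latter extends to $F\in\ell^2$, and Mnatsakanyan \cite{Mn} proved the analogue of Theorem \ref{thm:baxter}: if $F\in\ell^2$, $a^*$ is outer and $b/a^*\in\cA$, then $F\in\ell^1$.

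These statements carry no bound for $\|F\|_1$. For $\sigma=-1$ and even, imaginary $F$, Dong, Lin, Ni and Wang \cite{DLNW} obtained norm and Lipschitz bounds for $\|b\|_1$ below a constant smaller than $1/2$ (in the normalization of \cite{AMO}). For outer $a^*$ and $\|b\|_1<1/\sqrt2$, a bound in terms of the quotient of $b$ by $a$ is given in \cite{Mn}. In October 2026 Alexis, Mnatsakanyan and Oganesyan \cite{AMO} bounded $\|F\|_1$ for $\|b\|_1<1/\sqrt3$. They also constructed $SU(2)$ sequences with $\|b\|_1$ close to $1$ and $\|F\|_1$ large, which have entries of modulus close to one. They asked the following four questions, in which $a^*$ is assumed outer.
\begin{enumerate}
\item[Q1.] For $\sigma=1$, is $\|F\|_1\le C\|b\|_1$?
\item[Q2.] For $\sigma=-1$, is $\|F\|_1\le C(\|a\|_1+\|b\|_1)$?
\item[Q3.] For $\sigma=-1$, what is the largest $\tau$ such that $\|b\|_1<\tau-\eta$ implies $\|F\|_1\le C_\eta$ for every $\eta>0$? They proved $1/\sqrt3\le\tau\le1$.
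\item[Q4.] For $\sigma=-1$, does $\sup|F_n|<1-\eta$ imply $\|F\|_1\le C_\eta\|b\|_1$?
\end{enumerate}
We show that $\tau=1$, with the best possible bound on every smaller ball, and that the other three answers are negative.

The starting point is the idea by which Geronimo and Mart\'{\i}nez-Finkelshtein \cite{GMF} extended Theorem \ref{thm:baxter} to exponential weights. They read the recurrence coefficients off a one-sided projection of the scattering function, and estimate that projection in a Banach algebra. We first write this link as an exact equation, in two forms. The resulting series have coefficients of one sign, so their majorants can be summed exactly at $z=1$. This gives the sharp estimates. For the counterexamples we use that a bound on $\|F\|_1$ survives weak limits of the scattering data. Finally we apply both arguments to Theorem \ref{thm:baxter} itself.

\section{A quantitative version of Baxter's theorem}

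Let $\cA^+$ and $\cA^-$ be the subalgebras of $\cA$ of functions with spectrum in $[0,\infty)$ and $(-\infty,0]$. Let $\PP_{>n}$ and $\PP_{\le n}$ be the Fourier projections onto the indicated frequencies. Multiplying out \eqref{nlft} gives
\begin{equation}\label{expansion}
\begin{split}
a&=a(\infty)\sum_{j\ge0}\sigma^j\sum_{k_1<\dots<k_{2j}}F_{k_1}\bar F_{k_2}\cdots\bar F_{k_{2j}}\,z^{k_1-k_2+\dots-k_{2j}},\\
b&=a(\infty)\sum_{j\ge0}\sigma^j\sum_{k_1<\dots<k_{2j+1}}F_{k_1}\bar F_{k_2}\cdots F_{k_{2j+1}}\,z^{k_1-k_2+\dots+k_{2j+1}},
\end{split}
\end{equation}
where $a(\infty)=\prod(1-\sigma|F_k|^2)^{-1/2}$. We shall use the following standard facts; see \cite{TT,Tsai,AMT} and \cite[Chs.~1, 3]{Simon}.

\begin{enumerate}
\item[(a)] We have $a\in\cA^-$, $b\in\cA$, and $|a|^2-\sigma|b|^2=1$ on $\T$. If $\sup|F_k|\le1/2$, then $\|a\|_1+\|b\|_1\le e^{2\|F\|_1}$.

\item[(b)] If $F$ is supported in $(n,\infty)$, so is $\hat b$. If $F$ is supported in $(-\infty,n]$, so is $\hat b$, and $\hat b(n)=a(\infty)F_n$.

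\item[(c)] Call $F\in\ell^1$ \emph{regular} if $a^*$ has no zeros in $|z|\le1$. Then $1/a^*\in\cA^+$ and
\begin{equation}\label{outer}
a^*=\exp\Big(\tfrac12\hat\ell(0)+\sum_{k>0}\hat\ell(k)z^k\Big),\qquad \ell=\log(1+\sigma|b|^2).
\end{equation}
For $\sigma=1$ every $F$ is regular. For $\sigma=-1$ and $\|b\|_\infty<1$, regularity means that $a^*$ is outer.

\item[(d)] Every Laurent polynomial $b$, with $\|b\|_\infty<1$ if $\sigma=-1$, comes from a unique finitely supported regular $F$. The support of $F$ lies in the convex hull of the spectrum of $b$.

\item[(e)] Put $r=b/a^*$. If $F$ is supported in $[0,\infty)$, then near $z=0$
\begin{equation}\label{schur}
r=\frac{F_0+zr_1}{1+\sigma\bar F_0zr_1},
\end{equation}
where $r_1$ corresponds to $(F_1,F_2,\dots)$. So each Taylor coefficient of $r$ is a polynomial in finitely many $F_k,\bar F_k$. If $\sigma=1$ and $F_n=\alpha_n$ for $n\ge0$, then $r$ is the Schur function of $\mu$, and $w=\re\frac{1+zr}{1-zr}$.
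\end{enumerate}
Setting $z=0$ in \eqref{outer} shows that, for regular $F$,
\begin{equation}\label{planch}
\sum_n|\log(1-\sigma|F_n|^2)|=\int_\T|\log(1+\sigma|b|^2)|\,dm .
\end{equation}

The next lemma is the exact link between $F$ and its scattering data. The system \eqref{X} is the usual Marchenko equation. An operator of the form appearing in \eqref{Z}, inverted by a Neumann series, is used in \cite{Mn}. We give the proof because the normalization matters below.

\begin{lemma}\label{lem:system}
Let $F$ be regular and $n\in\Z$. There are $Z,X\in\cA^+$ such that
\begin{align}
Z&=1-\sigma\PP_{>0}\big(b^*\PP_{>n}(bZ)\big), & F_n&=\widehat{bZ}(n)/a(\infty),\label{Z}\\
X&=1+\sigma\PP_{>0}\big(r^*\PP_{\le n}(rX)\big), & F_n&=\widehat{rX}(n).\label{X}
\end{align}
In \eqref{X}, $r$ may be replaced by $\PP_{\le m}r$ for any $m\ge n$.
\end{lemma}

\begin{proof}
Write $G=G_-G_+$, where $G_-$ collects the factors with $k\le n$. From $G_+=G_-^{-1}G$ and $G_-=GG_+^{-1}$ we get
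\begin{equation}\label{three}
b_+=a_-^*b-b_-a^*,\qquad a_-^*=a^*a_+-\sigma b^*b_+,\qquad a_+=a_-^*a-\sigma b_-b^*.
\end{equation}
Let $y=a_-^*/a^*\in\cA^+$. The first identity reads $by=b_-+b_+/a^*$. By (b) and (c),
\[
\PP_{\le n}(by)=b_-,\qquad \PP_{>n}(by)=b_+/a^*,\qquad \widehat{by}(n)=a_-(\infty)F_n .
\]
The second identity, divided by $a^*$, becomes $y=a_+-\sigma b^*\PP_{>n}(by)$. Apply $\PP_{>0}$, which annihilates $a_+$, and divide by $y(0)=a_-(\infty)/a(\infty)$. This gives \eqref{Z} with $Z=y/y(0)$.

The third identity, divided by $a$, becomes $a_-^*=a_+/a+\sigma r^*b_-$, where $a_+/a\in\cA^-$. Since $ra_-^*=by$, applying $\PP_{>0}$ gives \eqref{X} with $X=a_-^*/a_-(\infty)$.

Finally, let $u=\PP_{>m}r$ with $m\ge n$. Then $uX$ has spectrum in $(n,\infty)$, and $u^*\PP_{\le n}(rX)$ has spectrum in $(-\infty,0)$. Hence $u$ does not contribute to \eqref{X}.
\end{proof}

\begin{remark}\label{rem:S}
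Let $\alpha\in\ell^1$. Take $\sigma=1$, $F_{-n-1}=-\bar\alpha_n$ for $n\ge0$, and $F_k=0$ for $k\ge0$. By \eqref{szego},
\[
f_+:=\lim z^n\varphi_n^*=a^*+b^*,\qquad f_-:=\lim z^{-n}\varphi_n=a+b .
\]
The function $f_+$ is invertible in $\cA^+$, and $w=|f_+|^{-2}$. The \emph{scattering function} of \cite{GMF} is
\begin{equation}\label{S}
\cS=\frac{f_-}{f_+}=\exp\sum_{k\ge1}\big(c_kz^k-\bar c_kz^{-k}\big)=\sum_{k\in\Z}d_kz^k,
\end{equation}
where the $c_k$ are the Fourier coefficients of $\log w$. Since $\cS-r=1/(a^*f_+)\in\cA^+$, we have $\PP_{\le-1}\cS=\PP_{\le-1}r$. So the first term in the iteration of \eqref{X} is the approximation $\bar\alpha_n\approx-d_{-n-1}$ on which \cite{GMF} rests. Exact formulas of this kind for $\alpha_n$ appear in \cite{BIK,GKPY}.
\end{remark}

We now turn Lemma \ref{lem:system} into estimates. The main results are Theorems \ref{thm:sharp}, \ref{thm:counter} and \ref{thm:opuc}.

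For $g\in\cA$ with $\|g\|_1<1$ define
\begin{align*}
B_n^\sigma(g)&=\exp\Big(\sum_{k\ge1}\frac{(-\sigma)^k}{2k}\int_\T|g|^{2k}dm\Big)
\sum_{k\ge0}(-\sigma)^k\big[g\,(\PP_{>0}\,g^*\PP_{>n}\,g)^k1\big]^{\wedge}(n),\\
R_n^\sigma(g)&=\sum_{k\ge0}\sigma^k\big[g\,(\PP_{>0}\,g^*\PP_{\le n}\,g)^k1\big]^{\wedge}(n).
\end{align*}
The operators in parentheses have norm at most $\|g\|_1^2<1$ on $\cA$. By \eqref{outer}, the exponential equals $1/a(\infty)$ when $g=b$. Lemma \ref{lem:system} therefore gives, for regular $F$,
\begin{equation}\label{series}
\begin{aligned}
F_n&=B_n^\sigma(b)&&\text{if }\|b\|_1<1,\\
F_n&=R_n^\sigma(\PP_{\le m}r)&&\text{if }\|\PP_{\le m}r\|_1<1\text{ and }n\le m.
\end{aligned}
\end{equation}

Both expressions expand into absolutely convergent sums of monomials
\begin{equation}\label{monomial}
\hat g(j_1)\overline{\hat g(j_2)}\cdots\hat g(j_{2k+1}),\qquad j_1-j_2+\dots+j_{2k+1}=n .
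\end{equation}
The coefficients of these monomials are nonnegative in $B_n^-$ and in $R_n^+$. Changing $\sigma$ only multiplies them by $(-1)^k$. Moreover $\nu(n)\le\prod\nu(j_i)$ in \eqref{monomial}. So if $\|g\|_\nu<1$ and $g^\sharp=\sum\nu(j)|\hat g(j)|z^j$, then
\begin{equation}\label{major}
\nu(n)|B_n^\sigma(g)|\le B_n^-(g^\sharp),\qquad \nu(n)|R_n^\sigma(g)|\le R_n^+(g^\sharp).
\end{equation}
These majorants can be summed exactly.

\begin{lemma}\label{lem:sum}
If $\hat g\ge0$ and $\|g\|_1<1$, then
\[
\sum_n\arctan B_n^-(g)=\arcsin\|g\|_1,\qquad \sum_n\artanh R_n^+(g)=\artanh\|g\|_1 .
\]
\end{lemma}

\begin{proof}
By monotone convergence we may assume that $g$ is a Laurent polynomial.

Let $\sigma=-1$ and $0\le t\le1$. By (d) and \eqref{series}, the numbers $F_n=B_n^-(tg)\ge0$ form a sequence with $b=tg$, supported in a fixed finite interval. At $z=1$ the factors in \eqref{nlft} are rotations through the angles $\arctan F_n$. Hence $\Theta(t)=\sum\arctan B_n^-(tg)$ satisfies
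\[
\sin\Theta(t)=tg(1)=t\|g\|_1<1 .
\]
Since $\Theta$ is continuous and $\Theta(0)=0$, we get $\Theta(1)=\arcsin\|g\|_1$.

For the second identity, note that $R^+_{n+m}(z^mg)=R^+_n(g)$, so we may assume that $g$ is a polynomial. It is then the Schur function of the positive weight $\re\frac{1+zg}{1-zg}\in\cA$. By Theorem \ref{thm:baxter} and (e), $g=r$ for a sequence $F\in\ell^1$ with $\sigma=1$. By \eqref{series}, $F_n=R_n^+(g)\ge0$. At $z=1$ the factors in \eqref{nlft} are hyperbolic rotations through $\artanh F_n$. Thus $\|g\|_1=r(1)=\tanh\sum\artanh F_n$.
\end{proof}

\begin{theorem}\label{thm:sharp}
Let $\sigma=\pm1$, let $\nu$ be any Beurling weight, and let $F$ be regular with $\|b\|_\nu<1$. Then
\begin{equation}\label{main}
\sum_n\arctan\big(\nu(n)|F_n|\big)\le\arcsin\|b\|_\nu,\qquad
\|F\|_\nu\le\frac{\|b\|_\nu}{\sqrt{1-\|b\|_\nu^2}} .
\end{equation}
If $F$ and $\tilde F$ are regular and $\|b\|_\nu,\|\tilde b\|_\nu\le M<1$, then
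\begin{equation}\label{lip}
\|F-\tilde F\|_\nu\le(1-M^2)^{-3/2}\,\|b-\tilde b\|_\nu .
\end{equation}
For $\sigma=-1$ all three bounds are best possible. If also $\nu\equiv1$, the first is an equality whenever $\hat b\ge0$.
\end{theorem}

\begin{proof}
The first inequality, and the case of equality, follow from \eqref{series}, \eqref{major} and Lemma \ref{lem:sum}. The second follows from the first, because the tangent is superadditive on $[0,\pi/2)$.

To prove \eqref{lip}, let $\|g\|_\nu\le M$ and $M'=M+\|h\|_\nu<1$. Put $x_n=B_n^-(g^\sharp)$ and $y_n=B_n^-(g^\sharp+h^\sharp)$. Comparing the monomials \eqref{monomial} one by one, we get
\[
\nu(n)|B_n^\sigma(g+h)-B_n^\sigma(g)|\le y_n-x_n\le(1+y_n^2)(\arctan y_n-\arctan x_n).
\]
Lemma \ref{lem:sum} gives $1+y_n^2\le(1-M'^2)^{-1}$. It also bounds the sum over $n$ of the right-hand sides by
\[
\frac{\arcsin(\|g\|_\nu+\|h\|_\nu)-\arcsin\|g\|_\nu}{1-M'^2}\le(1-M'^2)^{-3/2}\|h\|_\nu .
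\]
Divide the segment from $b$ to $\tilde b$ into $p$ equal steps, add these bounds, and let $p\to\infty$.

If $\sigma=-1$ and $F$ is supported at $0$, then $b$ is constant and $F_0=b/\sqrt{1-|b|^2}$. So none of the bounds can be improved.
\end{proof}

In Q3 the sequence $F$ is only assumed to be in $\ell^2$. If $a^*$ is outer and $\|b\|_1<1$, then $1/a^*\in\cA$ by the Wiener--L\'evy theorem, so $F\in\ell^1$ by the result of \cite{Mn} quoted above. Thus Theorem \ref{thm:sharp} applies, and $\tau=1$.

The same argument gives a quantitative form of the scattering criterion of \cite{GMF}.

\begin{corollary}\label{cor:S}
Let $\alpha\in\ell^1$, let $\nu$ be a Beurling weight, and suppose that $\delta=\sum_{k\ge1}\nu(k)|d_{-k}|<1$. Then
\[
\sum_{n\ge0}\artanh\big(\nu(n+1)|\alpha_n|\big)\le\artanh\delta .
\]
Equality holds when $\alpha_n=0$ for all $n\ge1$.
\end{corollary}

\begin{proof}
By Remark \ref{rem:S} and \eqref{series}, $-\bar\alpha_n=R^+_{-n-1}(\PP_{\le-1}\cS)$. Apply \eqref{major} and Lemma \ref{lem:sum}. If only $\alpha_0$ is nonzero, then $\cS=(1-\bar\alpha_0/z)/(1-\alpha_0z)$, so $\PP_{\le-1}\cS=-\bar\alpha_0/z$.
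\end{proof}

We next consider what happens outside the unit ball. We shall repeatedly use the following observation. Let $W\in C(\T^N)$ and $W_L(z)=W(z,z^L,\dots,z^{L^{N-1}})$. For fixed $n\in\Z^N$,
\begin{equation}\label{scales}
\widehat{W_L}(n_1+n_2L+\dots+n_NL^{N-1})\to\hat W(n)\qquad(L\to\infty).
\end{equation}
This is clear for trigonometric polynomials, and follows in general by uniform approximation. Distinct $n$ give distinct frequencies for large $L$, so
\begin{equation}\label{lsc}
\liminf_{L\to\infty}\|W_L\|_1\ge\|W\|_1:=\sum_{n\in\Z^N}|\hat W(n)| .
\end{equation}

The next lemma says that the Wiener norm of $\Phi(V)$ can detect complex singularities of $\Phi$, even when $V$ is real and uniformly small. It is a variant of the theorem of Helson, Kahane, Katznelson and Rudin \cite{HKKR} that only analytic functions operate in $\cA$. The same phenomenon underlies the failure of norm-controlled inversion; see \cite{Nik}.

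\begin{lemma}\label{lem:operate}
Let $M,\varepsilon>0$. Let $\Phi_1,\dots,\Phi_p$ be $C^\infty$ near $0\in\mathbb R$, and let
\[
\Lambda_i<\sum_{k\ge0}\frac{|\Phi_i^{(k)}(0)|}{k!}M^k\le\infty,\qquad i=1,\dots,p.
\]
Then there is a real, even trigonometric polynomial $V$ with $\|V\|_1\le M$, $\|V\|_\infty\le\varepsilon$, and $\|\Phi_i(V)\|_1>\Lambda_i$ for all $i$.
\end{lemma}

\begin{proof}
We may assume that each $\Phi_i$ is smooth on $[-\varepsilon,\varepsilon]$. A Rudin--Shapiro polynomial $Q$ of length $s$ has coefficients $\pm1$ and satisfies $|Q|\le\sqrt{2s}$ on $\T$. For large $s$, the function $v=(M/s)\re(zQ)$ is therefore real and even, with mean zero, $\|v\|_1=M$ and $\|v\|_\infty\le\varepsilon$. On $\T^N$ put
\[
U(\zeta)=\frac1N\sum_{j=1}^Nv(\zeta_j),\qquad\text{so that}\quad\|U\|_1=M,\quad|U|\le\varepsilon .
\]

Fix $\Phi=\Phi_i$, an integer $k\ge0$, and $n_1,\dots,n_k$ in the spectrum of $v$. Write $v_j=v(\zeta_j)$ and $U'=N^{-1}\sum_{j>k}v_j$. Then
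\[
\sum_{E\subset\{1,\dots,k\}}(-1)^{k-|E|}\Phi\Big(U'+\frac1N\sum_{j\in E}v_j\Big)
=\frac{v_1\cdots v_k}{N^k}\int_{[0,1]^k}\Phi^{(k)}\Big(U'+\frac1N\sum_{j\le k}t_jv_j\Big)dt .
\]
Take the Fourier coefficient at $n=(n_1,\dots,n_k,0,\dots,0)$. Since $n_j\ne0$ for $j\le k$, only the term $\Phi(U)$ on the left contributes. The argument of $\Phi^{(k)}$ lies in $[-\varepsilon,\varepsilon]$, and its norm in $L^2(\T^N)$ is at most $\varepsilon N^{-1/2}+k\varepsilon/N$. Hence, as $N\to\infty$,
\[
\widehat{\Phi(U)}(n)=N^{-k}\big(\Phi^{(k)}(0)\,\hat v(n_1)\cdots\hat v(n_k)+o(1)\big).
\]

By symmetry the same holds for each of the $\binom Nk$ choices of $k$ coordinates. Sum over these choices, over the finitely many $n_1,\dots,n_k$, and over $k\le K$. All the multi-indices involved are distinct, so
\[
\liminf_{N\to\infty}\|\Phi(U)\|_1\ge\sum_{k\le K}\frac{|\Phi^{(k)}(0)|}{k!}M^k
\]
for every $K$. Choose $N$ so that $\|\Phi_i(U)\|_1>\Lambda_i$ for all $i$. By \eqref{lsc}, $V=U_L$ has the required properties for large $L$.
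\end{proof}

We now multiply $b$ by a rapidly oscillating factor and pass to the weak limit. Let $P$ be a real polynomial with $P(0)=0$, and let $\beta$ be a polynomial. For $x$ near $0$ put
\begin{equation}\label{Phi}
\begin{split}
h(x)&=\int_\T\log\big(1+\sigma P(x)^2|\beta(\zeta)|^2\big)\,dm(\zeta),\\
\Phi(x)&=\Big(1-\sigma|\beta(0)|^2P(x)^2e^{-h(x)}\Big)^{-1}.
\end{split}
\end{equation}

\begin{lemma}\label{lem:weak}
Suppose that the Taylor series of $\Phi$ at $0$ has radius of convergence less than $M$. Let $\varepsilon,\Lambda>0$. Then there are a real, even trigonometric polynomial $V$ with $\|V\|_1\le M$ and an integer $m$ with the following property. For all large $L$, the finitely supported regular sequence $F^{L}$ with
\[
b_L(z)=z^mP(V(z))\,\beta(z^L)
\]
satisfies $\|b_L\|_\infty\le\varepsilon$, $\|F^L\|_{\ell^2}\le\varepsilon$ and $\|F^L\|_1>\Lambda$.
\end{lemma}

\begin{proof}
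We may assume $\varepsilon\le1/2$. By Lemma \ref{lem:operate}, choose $V$ with $\|V\|_1\le M$ and $\|\Phi(V)\|_1>e^{4\Lambda}$. We take $\|V\|_\infty$ so small that the first two conclusions hold for every $L$; this is possible by \eqref{planch}. Choose $m$ so that $z^mP(V)$ is a polynomial. By (d), $F^L$ is supported in $[0,\infty)$.

By \eqref{scales}, the Fourier coefficients of $\log(1+\sigma|b_L|^2)$ converge to those of $h(V)$. Let $D$ be the right-hand side of \eqref{outer} with $\ell=h(V)$. It is invertible in $\cA^+$, and $|D|^2=e^{h(V)}$ on $\T$. The Taylor coefficients of $1/a_L^*$ converge to those of $1/D$. Consequently the Taylor coefficients of $r_L=b_L/a_L^*$ converge to those of
\[
r_\infty=\beta(0)z^mP(V)/D\in\cA^+ .
\]

Suppose that $\|F^L\|_1\le\Lambda$ for infinitely many $L$. A subsequence converges termwise to a sequence $F$ with $\|F\|_1\le\Lambda$ and $\sup|F_n|\le1/2$. Let $(a,b)$ be its transform. By (e), $b/a^*$ and $r_\infty$ have the same Taylor series. So $b=r_\infty a^*$ near $0$, and hence on the closed disk. Now (a) gives
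\[
|a|^2=(1-\sigma|r_\infty|^2)^{-1}=\Phi(V)\qquad\text{on }\T .
\]
Therefore $\|\Phi(V)\|_1\le\|a\|_1^2\le e^{4\Lambda}$, which contradicts the choice of $V$.
\end{proof}

\begin{theorem}\label{thm:counter}
Let $\sigma=\pm1$ and $\varepsilon,\Lambda>0$. There is a finitely supported regular sequence $F$ with
\[
\|b\|_\infty\le\varepsilon,\qquad\|F\|_{\ell^2}\le\varepsilon,\qquad\|F\|_1>\Lambda,
\]
which can be chosen to satisfy either one of the following conditions:
\begin{enumerate}
\item[(i)] $\|b\|_1\le M$, where $M>1$ is any prescribed number;
\item[(ii)] $\|a\|_1+\|1/a\|_1+\|b\|_1\le C$, where $C$ is an absolute constant.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Take $P(x)=x$ and $\beta(\zeta)=(1+\zeta)/2$, so that $\|b_L\|_1\le\|V\|_1\le M$. Write $q=\sqrt{1+\sigma x^2}$. The classical formula
\[
\frac1{2\pi}\int_0^{2\pi}\log\big(1+s\cos^2(\theta/2)\big)\,d\theta=2\log\frac{1+\sqrt{1+s}}2
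\]
gives $e^{h}=(1+q)^2/4$. Hence
\[
\Phi(x)=\Big(1-\frac{q^2-1}{(1+q)^2}\Big)^{-1}=\frac{1+\sqrt{1+\sigma x^2}}2 .
\]
The radius of convergence is $1<M$, and Lemma \ref{lem:weak} applies.

(ii) Here we take $\beta$ nearly inner, so that the oscillation hardly affects $a$. Let
\[
P_0(x)=x\Big(\frac{e^{\sigma x^2}-1}{\sigma x^2}\Big)^{1/2},\qquad
\beta_0(\zeta)=\frac{\zeta+2^{-1/2}}{1+2^{-1/2}\zeta}.
\]
The function $P_0$ is analytic for $|x|<\sqrt{2\pi}$, and $9/4<\sqrt{2\pi}$. Also $1+\sigma P_0(x)^2|\beta_0(\zeta)|^2=e^{\sigma x^2}$ for $\zeta\in\T$.

Let $P$ and $\beta$ be Taylor polynomials of $P_0$ and $\beta_0$. Then
\[
1+\sigma P(x)^2|\beta(\zeta)|^2=e^{\sigma x^2}\big(1+E(x,\zeta)\big),
\]
where $x\mapsto E(x,\cdot)$ is analytic with values in $\cA$. As the degrees grow, $\|E(x,\cdot)\|_1\to0$ uniformly on $|x|\le9/4$. So for large degrees
\[
H(x,\zeta)=\sigma x^2+\log\big(1+E(x,\zeta)\big)=\sum_{k\ge0}H_k(\zeta)x^k
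\]
is analytic and bounded on $|x|<9/4$ with values in $\cA$. Its mean $h(x)$ over $\zeta$ tends to $\sigma x^2$ uniformly there. It follows that, uniformly on this disk,
\[
\frac1{\Phi(x)}\to1-\frac{1-e^{-\sigma x^2}}2=\frac{1+e^{-\sigma x^2}}2 .
\]
The limit vanishes where $x^2=\pm i\pi$, and $\sqrt\pi<2$. By Hurwitz's theorem we can fix $P$ and $\beta$, once and for all, so that $\Phi$ has a pole in $|x|<2$.

Apply Lemma \ref{lem:weak} with $M=2$. If $P(x)=\sum p_kx^k$, then
\[
\|b_L\|_1\le\|\beta\|_1\sum_k|p_k|2^k,\qquad
\big\|\log|a_L|^2\big\|_1=\|H(V(z),z^L)\|_1\le\sum_k\|H_k\|_12^k .
\]
Both bounds are finite and independent of $\varepsilon$ and $\Lambda$. By \eqref{outer}, $\|a_L^{\pm1}\|_1\le\exp\big(\frac12\|\log|a_L|^2\|_1\big)$, which completes the proof.
\end{proof}

Part (i) answers Q1 and Q4 in the negative, and part (ii) does the same for Q2. In each case the linear bound in the question cannot be replaced by any increasing function of the norms. By part (ii) this remains so if $\|b/a^*\|_1$ and $\|1/a\|_1$ are also allowed on the right-hand side.

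\begin{remark}
In quantum signal processing $\sigma=-1$, $F_n=i\tan\psi_{|n|}$ and $b(e^{2i\theta})=if(\cos\theta)$, where $f$ is the real, even target function and the $\psi_n$ are the phase factors \cite{AMT}. Then $\|b\|_1$ is the $\ell^1$ norm of the Chebyshev coefficients of $f$. For outer $a^*$ and $\|b\|_1<1$, Theorem \ref{thm:sharp} reads
\[
|\psi_0|+2\sum_{n\ge1}|\psi_n|\le\arcsin\|b\|_1 .
\]
The radius $1$ is optimal in this class too. In the proof of Theorem \ref{thm:counter}(i) take $L$ even. Then $z^{-m-L/2}b_L=V(z)\re z^{L/2}$ has real, even Fourier coefficients. By \eqref{expansion} and the uniqueness in (d), its sequence is real and even, and is a translate of $F^L$. It remains to multiply both by $i$.
\end{remark}

We end by returning to Theorem \ref{thm:baxter}. Below, $w$ ranges over the probability densities covered by that theorem, and $j_0=2.4048\ldots$ is the first positive zero of the Bessel function $J_0$.

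\begin{theorem}\label{thm:opuc}
For $0<\theta<\pi/4$,
\begin{equation}\label{forward}
\sup\Big\{\|w\|_1:\ \sum_n\arctan|\alpha_n|\le\theta\Big\}=\tan\Big(\frac\pi4+\theta\Big),
\end{equation}
and for $\theta\ge\pi/4$ the supremum is infinite.

In the other direction, consider the weights with $\sum_{k\ne0}|c_k|\le M$. If $M<\log3$, then
\[
\sum_n\artanh|\alpha_n|\le\artanh\frac{e^M-1}2 .
\]
If $M>j_0$, then $\|\alpha\|_1$ is unbounded on this class, even under the additional condition $\|\log w\|_\infty\le\varepsilon$ for any given $\varepsilon>0$.
\end{theorem}

\begin{proof}
Let $\sum\arctan|\alpha_n|\le\theta<\pi/4$, and let $r$ be the Schur function. If $\alpha$ is finitely supported, \eqref{schur} gives
\[
\|r\|_1\le\frac{|\alpha_0|+\|r_1\|_1}{1-|\alpha_0|\,\|r_1\|_1},
\]
and induction on the length of the support yields $\|r\|_1\le\tan\theta$. By (e) and Fatou's lemma the same holds for general $\alpha$. Since $w=1+2\re\sum_{j\ge1}(zr)^j$, we get
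\[
\|w\|_1\le1+2\sum_{j\ge1}\tan^j\theta=\tan(\pi/4+\theta).
\]

For the lower bound let $\sigma=1$, and let $V$ be a real trigonometric polynomial with $\|V\|_1\le\sin\theta$. For $L>\deg V$, let $\alpha$ be the sequence with $b=z^{L-1}V$. By Theorem \ref{thm:sharp}, $\sum\arctan|\alpha_n|\le\theta$. The function $u=V/a^*$ does not depend on $L$, and $zr=z^Lu$. By (e) and \eqref{lsc},
\[
\liminf_{L\to\infty}\|w\|_1\ge1+2\sum_{j\ge1}\|u^j\|_1 .
\]
Now $\|u^j\|_1^2\ge\||u|^{2j}\|_1=\|\Phi_j(V)\|_1$, where $\Phi_j(x)=(x^2/(1+x^2))^j$. For this function and the radius $\sin\theta$, the series in Lemma \ref{lem:operate} equals $\tan^{2j}\theta$. Applying that lemma to $\Phi_1,\dots,\Phi_p$ and letting $p\to\infty$ proves \eqref{forward}. The case $\theta\ge\pi/4$ follows by monotonicity.

We turn to the other direction. By \eqref{S}, $\cS=e^{ig}$ with $g$ real and $\|g\|_1\le M$. Each power $g^k$ is real, so $\|\PP_{\le-1}g^k\|_1\le M^k/2$. Hence $\|\PP_{\le-1}\cS\|_1\le(e^M-1)/2$. If $M<\log3$, Corollary \ref{cor:S} gives the stated bound.

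Finally let $M>j_0$, and let $I_0(x)=\frac1{2\pi}\int_0^{2\pi}e^{x\cos t}dt=J_0(ix)$. The Taylor series of $1/I_0$ has radius of convergence $j_0$. Given $\Lambda$, Lemma \ref{lem:operate} provides $V$ with $\|V\|_1\le M$, with $\|V\|_\infty$ as small as we wish, and with $\|1/I_0(V)\|_1>e^{4\Lambda}$. Let $w_L$ be the probability density proportional to $\exp(V(z)\re z^L)$. It satisfies $\sum_{k\ne0}|c_k|\le M$ and $\|\log w_L\|_\infty\le2\|V\|_\infty$.

By \eqref{scales}, the moments of $w_L$ converge to those of
\[
w_\infty=I_0(V)/\kappa,\qquad\kappa=\int_\T I_0(V)\,dm\ge1 .
\]
So the Verblunsky coefficients $\alpha^L$ converge termwise to the coefficients $\alpha^\infty$ of $w_\infty$. If $\|V\|_\infty$ is small, Szeg\H{o}'s formula $\prod(1-|\alpha_n|^2)=\exp\int\log w\,dm$ gives $|\alpha_n^\infty|\le1/2$. Then Remark \ref{rem:S} and (a) yield
\[
e^{4\Lambda}<\|1/I_0(V)\|_1\le\|1/w_\infty\|_1\le\|f_+\|_1^2\le e^{4\|\alpha^\infty\|_1}.
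\]
By Fatou's lemma, $\|\alpha^L\|_1>\Lambda$ for all large $L$.
\end{proof}

The critical value of $M$ in the second half of Theorem \ref{thm:opuc} thus lies between $\log3$ and $j_0$. We have not determined it.

\end{document}
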